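\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{The legs of right triangles with prime hypotenuse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(n)$ be the number of right triangles with integer sides and prime hypotenuse that have $n$ as a leg. We show that the number of $n\le x$ with $t(n)\ge1$ has order $x(\log x)^{-\eta}(\log\log x)^{-1/2}$, where $\eta=0.08607\ldots$ is the Erd\H{o}s--Ford--Tenenbaum constant, and that the odd legs and the even legs each have this order. This proves a conjecture of Chow and Pomerance in a sharper form. More generally, we find the order of the number of $n\le x$ with $t(n)\ge T$, for $T$ up to any fixed power of $\log x$. We deduce the order of every positive real moment of $t$, and we also determine the maximal order of $\log t(n)$ up to a constant factor.
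\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Given $n\in\N$, write $t(n)$ for the number of right triangles with integer sides and prime hypotenuse in which $n$ is a leg. Such a triangle has hypotenuse $p=a^2+b^2$ and legs $a^2-b^2$ and $2ab$, where $a>b\ge1$. So if we put
\[f_\kappa(n):=\#\left\{(u,v)\in\N^2\colon u>v,\ uv=n,\ \frac{u^2+v^2}{\kappa}\text{ is an odd prime}\right\}\qquad(\kappa=1,2),\]
then $t(2n)=f_1(n)$ for all $n$, and $t(n)=f_2(n)$ for odd $n$. The function $f_2$ vanishes on even integers. Thus $t$ is a divisor function with a primality condition attached to each divisor.

The odd integers with $t(n)\ge1$ form the sequence $3,5,9,11,15,19,21,25,29,35,\ldots$. Let $\mathcal A(x)$ and $\mathcal B(x)$ count the odd and the even $n\le x$ with $t(n)\ge1$, respectively. Chow and Pomerance \cite{CP} proved that
\begin{equation}\label{eq:CP}
\frac{x}{(\log x)^{\log4-1+o(1)}}\le\mathcal A(x),\,\mathcal B(x)\le\frac{x}{(\log x)^{\eta}}(\log\log x)^{O(1)},
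\end{equation}
where $\log4-1=0.38629\ldots$ and
\[\eta:=1-\frac{1+\log\log2}{\log2}=0.08607\ldots.\]
They conjectured that the upper bound is sharp apart from the power of $\log\log x$. To our knowledge, neither bound in \eqref{eq:CP} has been improved. The constant $\eta$ is familiar from the multiplication table problem: Ford \cite{Ford} showed that the number of products $uv$ with $u,v\le\sqrt x$ has order $x(\log x)^{-\eta}(\log\log x)^{-3/2}$. It also governs the range of Carmichael's function \cite{FLP} and the integers with several representations as a square plus the square of a prime \cite{GSS}.

We prove the conjecture and determine the power of $\log\log x$, showing that
\begin{equation}\label{eq:main}
\mathcal A(x)\asymp\mathcal B(x)\asymp\frac{x}{(\log x)^{\eta}\sqrt{\log\log x}}.
\end{equation}
This is the case $T=1$ of Theorem \ref{thm:tail}, which gives the order of $\#\{n\le x\colon f_\kappa(n)\ge T\}$ for $T$ up to any fixed power of $\log x$. That theorem also yields all the moments of $t$. For instance,
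\[\frac1x\sum_{n\le x}t(n)^s\asymp(\log x)^{2^s-s-1}\]
for every real $s\ge0.52876\ldots$, and this fails for smaller $s>0$. At integers $s\ge2$, the same exponent was conjectured by Fan and Pomerance \cite{FP} for the number of divisors of $n$ of the form $p-1$, and the corresponding order of magnitude was established by Gabdullin \cite{Gab}.

The source of $\eta$ is easy to describe. An integer $n\le x$ with $K$ prime factors has $2^{K-1}$ splittings into coprime factors, and each should give a prime with probability about $1/\log x$. The critical value of $K$ therefore satisfies $2^K\asymp\log x$, and the right-hand side of \eqref{eq:main} is the number of $n\le x$ with that many prime factors. To prove that a positive proportion of integers in this range are legs, we compare the first moment of $f_\kappa$ with a higher moment there, as is done for other problems in \cite{FLP,GSS}. Two estimates are needed, and neither may lose more than a constant factor.

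The first is an upper bound for the moments over integers with at most $K$ prime factors. We sort the prime factors of $n$ according to their positions in the several splittings and sieve a long variable. This device is used for shifted-prime divisors in \cite{FP,Fan,Gab} and for sums of two prime squares in \cite{Sab}. We combine it with the decomposition into smooth and rough parts of Erd\H{o}s \cite{Erd} and Shiu \cite{Shiu}, and we average the singular series over a single prime factor of $n$.

The second is a lower bound for the first moment. It requires Gaussian primes in which both coordinates have unusually few prime factors, and these primes must be found in sectors whose width is as small as a negative power of $x$. Arithmetic conditions on the coordinates of Gaussian primes have been studied by Fouvry and Iwaniec \cite{FI} and by Green and Sawhney \cite{GS}, and Thorner and Zaman \cite{TZ1} sieved both coordinates using zeros of Hecke $L$-functions. We also use such zeros. It suffices to control the prime factors below a small power of $x$, so a small positive level of distribution is enough.

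Section \ref{S:upper} contains the upper bound for the moments, and Section \ref{S:lower} the lower bound for the first moment. In Section \ref{S:dist} we combine them to prove \eqref{eq:main} and the other results. Section \ref{S:CR} comments on what remains open.

\medskip
\noindent{\bf Notation.} We fix $\kappa\in\{1,2\}$ and write $f:=f_\kappa$. The parameter $x$ is always sufficiently large in terms of any fixed quantities, and
\[\ell:=\log\log x.\]
The letter $p$ denotes a prime. We write $P^+(n)$ and $P^-(n)$ for the largest and least prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. As usual, $\omega(n)$ counts distinct prime factors, $\tau(n)$ counts divisors, $\mu$ is the M\"obius function, and $\chi_4$ is the nonprincipal character modulo $4$. A divisor $d$ of $n$ is unitary if $(d,n/d)=1$. Every pair counted by $f(n)$ is coprime, and $f(n)\le\tau(n)$. Implied constants may depend on the quantities described as fixed.

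\section{Moments over integers with few prime factors}\label{S:upper}
We shall use the upper bound sieve in the following form \cite[Theorem 2.2]{HR}. If $2\le y\le N$, and $\nu(p)\le\min(k,p-1)$ residue classes are removed modulo each prime $p\le y$, then the number of remaining positive integers up to $N$ is $\ll_kN\prod_{p\le y}(1-\nu(p)/p)$. The first lemma bounds the resulting singular series by a quantity that is easy to average.

\begin{lem}\label{lem:sing}
Fix $B\ge1$. For every positive integer $D\le x^B$ we have
\[\prod_{p\mid D}\left(1+\frac1p\right)^B\ll\min\Bigg(\ell^B,\ 1+\sum_{\substack{p\mid D\\p\le\log x}}\frac1{\sqrt p}\Bigg).\]
\end{lem}
\begin{proof}
There are $O(\log x)$ primes dividing $D$, so those exceeding $\log x$ contribute a bounded factor. The first bound now follows from Mertens' theorem. For the second, let $\Sigma$ be $2$ plus the sum on the right. The primes $p\le\Sigma^2$ contribute $\ll(\log\Sigma)^B\ll\Sigma$. The primes $p\mid D$ with $\Sigma^2<p\le\log x$ satisfy $\sum1/p\le\Sigma^{-1}\sum p^{-1/2}\le1$.
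\end{proof}

\begin{prop}\label{prop:upper}
Fix $j\in\N$ and $1<B<2^j$. Uniformly for integers $K$ with $\ell\le K\le B\ell$, we have
\[\sum_{\substack{n\le x\\ \omega(n)\le K}}\binom{f(n)}{j}\ll\frac{x}{(\log x)^{j+1}}\cdot\frac{(2^j\ell)^K}{K!}.\]
\end{prop}
\begin{proof}
Put $Y:=x^{2^{-j}/10}$ and $h_0:=\lfloor\ell^2\rfloor$. Let $y_0:=Y^2$, let $y_h:=Y^{1/h}$ for $h\ge1$, and let $\alpha_h:=h/\log Y$ for $h\ge0$.

We begin by discarding three kinds of $n\le x$: those with $n\le Y^2$, those divisible by a prime power $p^e>Y$ with $e\ge2$, and those having a divisor $d>Y$ with $P^+(d)\le y_{h_0}$. There are $O(xY^{-1/2})$ of the first two kinds. By Rankin's trick, the number of the third kind is at most
\[xY^{-\alpha_{h_0}}\prod_{p\le y_{h_0}}\left(1-p^{\alpha_{h_0}-1}\right)^{-1}\ll xe^{-h_0}\log x.\]
Since $f\le\tau$ and $\sum_{n\le x}\tau(n)^{2j}\ll x(\log x)^{4^j}$, the Cauchy--Schwarz inequality shows that the discarded integers contribute $O(x/(\log x)^{j+1})$. This is acceptable because $(2^j\ell)^K/K!\ge1$.

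For any other $n$, list the prime powers exactly dividing $n$ in increasing order of the primes. Let $n_0$ be the largest initial product not exceeding $Y^2$, and let $n_1:=n/n_0>1$. If $P^-(n_1)>Y$, set $h:=0$. Otherwise the power of $P^-(n_1)$ in $n$ is at most $Y$, so $n_0>Y$ by maximality. It follows that $P^-(n_1)>y_{h_0}$, and we define $h$ by $y_{h+1}<P^-(n_1)\le y_h$. In both cases $0\le h<h_0$ and
\begin{equation}\label{eq:split}
P^+(n_0)\le y_h,\qquad P^-(n_1)>y_{h+1},\qquad e^{-h}n_0^{\alpha_h}\ge1.
\end{equation}

Now take an ordered $j$-tuple of distinct pairs $(u_r,v_r)$, $1\le r\le j$, counted by $f(n)$. Each prime power exactly dividing $n_1$ divides just one member of each pair, so these prime powers fall into $2^j$ classes. Let $a$ be the largest of the $2^j$ class products, and put $m:=n/a$. Then
\[m\le Y^2x^{1-2^{-j}}=\frac{x}{Y^8},\qquad\{u_r,v_r\}=\left\{aA_r,\frac{m}{A_r}\right\}\quad(1\le r\le j),\]
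where $A_1,\dots,A_j$ are distinct unitary divisors of $m$. The data $a,m,A_1,\dots,A_j$ determine $n$ and the tuple.

We first count the possible $a\le x/m$ when $h$, $n_0$, $m$ and the $A_r$ are given. Put
\[F_r(a):=A_r^2a^2+(m/A_r)^2.\]
If $a>Y$, then each $F_r(a)/\kappa$ is a prime exceeding $Y$, so that $aF_1(a)\cdots F_j(a)$ has no odd prime factor $p\le y_{h+1}$. Let $D$ be the product of the primes that do not divide $m$ but divide $A_r^4-A_{r'}^4$ for some $r<r'$. Then $D\le x^{4j^2}$. For odd $p\nmid m$, the polynomial $F_r$ has no roots modulo $p$ if $p\equiv3\pmod4$, and it has the roots $\pm\sqrt{-1}\,m/A_r^2$ if $p\equiv1\pmod4$. If also $p\nmid D$, the roots for different $r$ are distinct. Hence $a$ avoids $j+1+j\chi_4(p)$ residue classes modulo each prime $p\nmid mD$ with $2j+1<p\le y_{h+1}$. Any prime $p\le y_{h+1}$ dividing $m$ divides $n_0$. By the sieve and Mertens' theorem in progressions, the number of $a$ is
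\begin{equation}\label{eq:counta}
\ll\frac{x}{m}\left(\frac{h+1}{\log x}\right)^{j+1}\prod_{p\mid n_0}\left(1+\frac1p\right)^{2j+1}\Pi,\qquad\Pi:=\prod_{p\mid D}\left(1+\frac1p\right)^{2j+1}.
\end{equation}
The values $a\le Y$ are absorbed in this bound, since $x/m\ge Y^8$.

It remains to sum \eqref{eq:counta}. Give each prime power $q$ exactly dividing $m$ the colour $\{r\colon q\mid A_r\}$, which is one of the $2^j$ subsets of $\{1,\dots,j\}$. Write $m=n_0\prod_Ib_I$, where $b_I$ is the part of $m/n_0$ of colour $I$. Then $m$ and the $A_r$ are determined by the $b_I$ and the coloured integer $n_0$. For each $I$ we have
\begin{equation}\label{eq:rough}
\sum_{\substack{b_I\le x\\P^-(b_I)>y_{h+1}}}\frac1{b_I}\ll\frac{\log x}{\log y_{h+1}}\ll h+1.
\end{equation}

Fix $h$ and all the $b_I$, and insert the factor $e^{-h}n_0^{\alpha_h}\ge1$ from \eqref{eq:split}. For powers of primes $p\le y_h$, put
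\[\varpi(p^e):=\left(1+\frac1p\right)^{2j+1}p^{e(\alpha_h-1)},\qquad H:=\sum_{p\le y_h}\sum_{e\ge1}\varpi(p^e).\]
We have $\alpha_h=o(1)$ and $\alpha_h\log p\le1$. Therefore $\varpi(p)\asymp1/p$ and $H=\log\log y_h+O(1)$, so that $\ell-O(\log\ell)\le H\le\ell+O(1)$. Choose prime powers $q_1,\dots,q_k$ independently with probabilities $\varpi(q)/H$, and colour them independently and uniformly. The sum over all coloured $n_0$ with $\omega(n_0)=k$ then takes the form
\begin{equation}\label{eq:expect}
\sum n_0^{\alpha_h-1}\prod_{p\mid n_0}\left(1+\frac1p\right)^{2j+1}\Pi=\frac{(2^jH)^k}{k!}\,\mathbb E[\Pi],
\end{equation}
where we set $\Pi=0$ unless the $q_i$ are pairwise coprime and $n_0=q_1\cdots q_k$, with its colouring, arises in the construction above. We claim that
\begin{equation}\label{eq:claim}
\mathbb E[\Pi]\ll1+(2/3)^k\ell^{O(1)}.
\end{equation}

For $r<r'$, call an index $i$ \emph{useful} for $(r,r')$ if $q_i$ is a prime exceeding $(\log x)^2$ and its colour contains exactly one of $r$ and $r'$. The primes up to $(\log x)^2$ and the proper prime powers have total weight $O(\log\ell)$. So the indices are useful independently, each with probability at least $1/3$. The probability that some pair $(r,r')$ has no useful index is thus $O((2/3)^k)$, and on that event we use the first bound of Lemma \ref{lem:sing}.

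On the complementary event we use the second bound of Lemma \ref{lem:sing}. Fix a pair $(r,r')$ and a prime $p\le\log x$. Condition on the first useful index $i$ for this pair, on all the colours, and on all the prime powers other than $q_i$. Then $q_i$ is a prime in $((\log x)^2,y_h]$, and it takes each value $q$ with probability $O(1/(q\ell))$. It occurs in exactly one of $A_r$ and $A_{r'}$. Hence the conditions $p\nmid m$ and $p\mid A_r^4-A_{r'}^4$ confine $q_i$ to at most four residue classes modulo $p$. By the Brun--Titchmarsh inequality, the primes in $(p^2,x]$ in one such class have reciprocal sum $O(\ell/p)$. The two conditions therefore hold with probability $O(1/p)$. Since $\sum_pp^{-3/2}$ converges, \eqref{eq:claim} follows.

Finally, let $\theta:=\max(B/2^j,2/3)<1$. For $k\le K$ we have
\[\frac{(2^jH)^k}{k!}\ll\frac{(2^j\ell)^k}{k!}\le\theta^{K-k}\frac{(2^j\ell)^K}{K!}.\]
Combining \eqref{eq:counta}--\eqref{eq:claim}, we find that the integers not discarded contribute
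\[\ll\frac{x}{(\log x)^{j+1}}\cdot\frac{(2^j\ell)^K}{K!}\sum_{h\ge0}e^{-h}(h+1)^{2^j+j+1}\sum_{k\le K}\left(\theta^{K-k}+\theta^K\ell^{O(1)}\right).\]
The double sum is bounded because $K\asymp\ell$, and the proposition is proved.
\end{proof}

\section{Gaussian primes with prescribed divisors of their coordinates}\label{S:lower}
Our aim in this section is a lower bound that matches the case $j=1$ of Proposition \ref{prop:upper}. We start by expressing the condition $d\mid uv$ in terms of characters.

Let $d$ be odd and square-free, and put
\[G_d:=(\Z[i]/d\Z[i])^\times,\qquad H_d:=\{z\in G_d\colon z^2=\bar z^2\}.\]
If $z=u+iv$ is coprime to $d$, then $z^2-\bar z^2=4iuv$, so $d\mid uv$ if and only if $z\in H_d$. The subgroup $H_p=\F_p^\times\cup i\F_p^\times$ has $2(p-1)$ elements, while $G_p$ has $(p-1)(p-\chi_4(p))$. Hence $H_d$ has index $1/g(d)$, where
\[g(d):=\prod_{p\mid d}\frac{2}{p-\chi_4(p)}.\]
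For odd square-free $q$, let $\mathcal X_q$ be the set of characters of $G_q$ that are trivial on $H_q$ and have a nontrivial component at every $p\mid q$. By orthogonality,
\begin{equation}\label{eq:orth}
1_{H_d}(z)=g(d)\sum_{q\mid d}\sum_{\chi\in\mathcal X_q}\chi(z)\qquad(z\in G_d).
\end{equation}
Each $\chi\in\mathcal X_q$ is trivial on $i$. It is also primitive modulo $q\Z[i]$: at a split prime $p$, triviality on $\F_p^\times$ forces the components at both primes above $p$ to be nontrivial. Thus for every $k\in\Z$ the formula
\[\xi_{\chi,k}((z)):=\chi(z)\left(\frac{z}{|z|}\right)^{4k}\]
defines a primitive Hecke character of $\Q(i)$, of analytic conductor $O(q^2(1+|k|)^2)$.

We need two known facts about the nontrivial zeros $\rho$ of $L(s,\xi_{\chi,k})$. We write $\beta:=\Re\rho$.
\begin{enumerate}
\item[(i)] There is an absolute constant $c_0\ge1$ such that, for $Q\ge2$ and $0\le\sigma\le1$, these $L$-functions with $q^2\le Q$ and $|k|\le Q$ have in total $O(Q^{c_0(1-\sigma)})$ zeros with $\beta\ge\sigma$ and $|\Im\rho|\le Q$. This is the case of $\mathrm{GL}_1$ over $\Q(i)$ of the log-free density estimate of Thorner and Zaman \cite[Theorem 1.2]{TZ2}.
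\item[(ii)] With $V:=16+|k|+|\Im\rho|$, every zero satisfies
\[1-\beta\gg\frac{1}{\max\left(\log2q,\ (\log V)^{2/3}(\log\log V)^{1/3}\right)},\]
except possibly for one real zero when $k=0$ and $\chi$ is real. This is due to Coleman \cite{Col}.
\end{enumerate}
From now on we fix
\[\delta:=\frac1{100c_0},\qquad Q:=x^{4\delta}.\]
For odd square-free $q\le x^{2\delta}$, let $\mathcal Z_q$ be the multiset of nontrivial zeros with $|\Im\rho|\le Q$ of all the $L(s,\xi_{\chi,k})$ with $\chi\in\mathcal X_q$ and $|k|\le Q$. Put
\[\Theta(q):=\sum_{\rho\in\mathcal Z_q}x^{\beta-1}.\]

\begin{lem}\label{lem:zeros}
Uniformly for $0\le\epsilon\le1$, we have
\begin{equation}\label{eq:density}
\sum_{q\le x^{2\delta}}\ \sum_{\substack{\rho\in\mathcal Z_q\\ \beta\le1-\epsilon}}x^{\beta-1}\ll x^{-\epsilon/2}.
\end{equation}
Moreover, if $C\ge1$ is fixed and $q\le(\log x)^C$, then every $\rho\in\mathcal Z_q$ has $\beta\le1-(\log x)^{-3/4}$.
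\end{lem}
\begin{proof}
Divide the range $\beta\le1-\epsilon$ into strips of width $1/\log x$. Since $Q^{c_0}\le x^{1/2}$, fact (i) shows that the $h$th strip contributes $O(x^{-\epsilon/2}e^{-h/2})$. This gives \eqref{eq:density}.

The second assertion follows from (ii), except for real zeros with $k=0$ and $\chi$ real. The group $G_p/\F_p^\times$ is cyclic, so its only character of order $2$ is the Legendre symbol of $z\bar z$. For real $\chi\in\mathcal X_q$ we therefore have $L(s,\xi_{\chi,0})=L(s,\psi)L(s,\psi\chi_4)$, where $\psi$ is the Jacobi symbol modulo $q$. Siegel's theorem now gives $1-\beta\gg q^{-1/(2C)}\ge(\log x)^{-1/2}$.
\end{proof}

Fix a smooth function $w\colon\R\to[0,1]$, supported in $[1/4,1/2]$, with $w_0:=\int w>0$. For $1\le M\le x^\delta$ and $u,v\in\N$, define
\[W_M(u,v):=w\left(\frac{u^2+v^2}{Mx}\right)w\left(M\arctan\frac vu\right)\log p\]
if $u^2+v^2=\kappa p$ with $p$ an odd prime, and $W_M(u,v):=0$ otherwise. If $W_M(u,v)\ne0$, then $u>v$ and
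\[uv\le(u^2+v^2)\arctan\frac vu\le x,\]
so $(u,v)$ is counted by $f(n)$ for some $n\le x$. Also $W_M(u,v)\le2\log x$. Put
\[X:=\frac{2w_0^2}{\pi\kappa}\,x,\qquad E_M(d):=\sum_{d\mid uv}W_M(u,v)-g(d)X.\]

\begin{lem}\label{lem:explicit}
For $1\le M\le x^\delta$ and odd square-free $d\le x^{2\delta}$, we have
\[E_M(d)\ll g(d)\,x\sum_{q\mid d}\Theta(q)+x^{2/3}.\]
\end{lem}
\begin{proof}
Let $R:=Mx/\kappa$, and let $\gamma:=1$ or $1+i$ according as $\kappa=1$ or $2$. The pairs $(u,v)\in\N^2$ with $u^2+v^2=\kappa p$ correspond to the prime ideals $\mathfrak p$ of $\Z[i]$ of norm $p$, with $u+iv$ the generator of $\gamma\mathfrak p$ in the first quadrant. When $W_M(u,v)\ne0$ we have $p>d$, so that $u+iv$ is coprime to $d$.

Extend $w(M\vartheta)$ from $[0,\pi/2)$ with period $\pi/2$, and write its Fourier series as $\sum_ka_ke^{4ik\vartheta}$. Then
\[a_0=\frac{2w_0}{\pi M},\qquad a_k\ll_C\frac1M\left(1+\frac{|k|}{M}\right)^{-C}\]
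for every $C>0$. In particular, $\sum_k|a_k|\ll1$. Let $\Lambda$ be the von Mangoldt function on ideals, and put
\[\Psi(\chi,k):=\sum_{\mathfrak a}\Lambda(\mathfrak a)\,\xi_{\chi,k}(\mathfrak a)\,w\left(\frac{N\mathfrak a}{R}\right).\]
The ideals of norm at most $R$ that are not primes of odd prime norm have total $\Lambda$-weight $O(R^{1/2}\log R)$, and \eqref{eq:orth} involves exactly $1/g(d)$ characters. The terms with $|k|>Q$ are negligible, by the decay of $a_k$. Hence
\begin{equation}\label{eq:expand}
\sum_{d\mid uv}W_M(u,v)=g(d)\sum_{q\mid d}\sum_{\chi\in\mathcal X_q}\sum_{|k|\le Q}a_k\,\xi_{\chi,k}((\gamma))\,\Psi(\chi,k)+O(x^{2/3}).
\end{equation}
The Mellin transform $\widetilde w$ of $w$ is entire and decays faster than any power in vertical strips. Mellin inversion and a shift of the contour to $\Re s=-1/2$ give the explicit formula
\[\Psi(\chi,k)=1_{q=1,\,k=0}\,w_0R-\sum_{|\Im\rho|\le Q}\widetilde w(\rho)R^\rho+O(\log x),\]
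where $\rho$ runs over the nontrivial zeros of $L(s,\xi_{\chi,k})$. Insert this into \eqref{eq:expand}. The main term is $g(d)a_0w_0R=g(d)X$. For each zero we have $|a_k\widetilde w(\rho)R^\rho|\ll(R/M)R^{\beta-1}\ll x\cdot x^{\beta-1}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:level}
Fix $B>0$. Uniformly for $1\le M\le x^\delta$, we have
\[\sum_{\substack{d\le x^{2\delta}\\d\text{ odd}}}\mu(d)^2\tau(d)|E_M(d)|\ll\frac{x}{(\log x)^B}.\]
\end{prop}
\begin{proof}
Summing over odd square-free $d\le x$ divisible by $q$, we have
\[\sum_d\tau(d)g(d)\ll\tau(q)g(q)(\log x)^4\ll q^{-1/2}(\log x)^4.\]
By Lemma \ref{lem:explicit}, the sum in the proposition is therefore
\[\ll x(\log x)^4\sum_{q\le x^{2\delta}}q^{-1/2}\Theta(q)+x^{3/4}.\]
For $q>(\log x)^{2B+8}$, apply \eqref{eq:density} with $\epsilon=0$. These $q$ contribute $O(x/(\log x)^B)$. For the smaller $q$, the second part of Lemma \ref{lem:zeros} allows us to take $\epsilon=(\log x)^{-3/4}$, and their contribution is $\ll x(\log x)^4\exp(-\frac12(\log x)^{1/4})$.
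\end{proof}

We can now prescribe the number of prime factors of $uv$, up to a bounded error.

\begin{prop}\label{prop:lower}
Fix $A\ge2$. There is $C_A\in\N$ such that, uniformly for integers $K$ with $\ell\le K\le A\ell$,
\[\sum_{\substack{n\le x\\K\le\omega(n)\le K+C_A}}f(n)\gg\frac{x}{(\log x)^2}\cdot\frac{(2\ell)^K}{K!}.\]
\end{prop}
\begin{proof}
Let $\epsilon>0$ be a small constant depending on $A$, and put $y:=x^\epsilon$. Let $P$ be the product of the odd primes up to $y$, and let
\[\mathcal M:=\{b\mid P\colon b\le x^\delta,\ \omega(b)=K\}.\]
We first show that
\begin{equation}\label{eq:massM}
\sum_{b\in\mathcal M}g(b)\gg\frac{(2\ell)^K}{K!}.
\end{equation}
Let $p_0\ge2$ be a constant, and put $G:=\sum_{p_0<p\le y}g(p)=2\ell+O(1)$. Choose $K$ primes from $(p_0,y]$ independently with probabilities $g(p)/G$. The probability that two of them coincide is at most $K^2G^{-2}\sum_{p>p_0}g(p)^2$, which is at most $1/4$ if $p_0$ is large in terms of $A$. The expected logarithm of their product is
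\[\frac KG\sum_{p_0<p\le y}g(p)\log p\le2A\epsilon\log x.\]
If $\epsilon\le\delta/(8A)$, Markov's inequality shows that the product exceeds $x^\delta$ with probability at most $1/4$. So the sum in \eqref{eq:massM} is at least $G^K/(2\cdot K!)$, which proves \eqref{eq:massM}.

Next, fix $M\le x^\delta$ and $b\in\mathcal M$, and sift the pairs with $b\mid uv$ by the primes dividing $P/b$. We have $g(p)\le1/2$ and $g(p)=2/p+O(p^{-2})$. If $\delta/\epsilon$ is large enough, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides weights $|\lambda_d|\le1$, supported on $d\le x^\delta$, such that
\[\sum_{d\mid(n,P/b)}\lambda_d\le1_{(n,P/b)=1}\qquad\text{and}\qquad\sum_{d\mid P/b}\lambda_dg(d)\ge\frac12\prod_{p\mid P/b}(1-g(p)).\]
It follows that
\[\sum_{(uv,P)=b}W_M(u,v)\ge\frac12g(b)X\prod_{p\mid P}(1-g(p))-\sum_{\substack{d\mid P/b\\d\le x^\delta}}|E_M(bd)|.\]
The product here is $\gg(\log x)^{-2}$. Sum over $b\in\mathcal M$. Each modulus $bd\le x^{2\delta}$ occurs at most $\tau(bd)$ times, and $(2\ell)^K/K!\ge(\log x)^{-A^2}$. So \eqref{eq:massM} and Proposition \ref{prop:level} with $B=A^2+3$ give
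\[\sum_{(uv,P)\in\mathcal M}W_M(u,v)\gg\frac{x}{(\log x)^2}\cdot\frac{(2\ell)^K}{K!}.\]

Now let $M$ run over the powers of $2$ up to $x^\delta$. There are $\gg\log x$ of them, and no pair has nonzero weight for two of them, because the corresponding sectors do not overlap. As $W_M\le2\log x$, we obtain
\[\sum_{\substack{n\le x\\(n,P)\in\mathcal M}}f(n)\gg\frac{x}{(\log x)^2}\cdot\frac{(2\ell)^K}{K!}.\]
Each $n$ in this sum has exactly $K$ odd prime factors up to $y$, and at most $1/\epsilon$ prime factors above $y$. We may therefore take $C_A:=1+\lceil1/\epsilon\rceil$.
\end{proof}

\section{The number of triangles with a given leg}\label{S:dist}
Put
\[N_\kappa(x,T):=\#\{n\le x\colon f_\kappa(n)\ge T\},\qquad Z_K:=\frac{x}{\log x}\cdot\frac{\ell^K}{K!}.\]
When $K\asymp\ell$, changing $K$ by $O(1)$ changes $Z_K$ by a bounded factor. The Hardy--Ramanujan inequality \cite{HaRa} states that
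\[\#\{n\le x\colon\omega(n)=k\}\ll\frac{x}{\log x}\cdot\frac{(\ell+O(1))^{k-1}}{(k-1)!}\]
for all $k\ge1$. Summing a geometric series, we deduce that for fixed $A$,
\begin{equation}\label{eq:HR}
\#\{n\le x\colon\omega(n)\ge K\}\ll Z_K\qquad(1.4\,\ell\le K\le A\ell).
\end{equation}
Our main theorem says that $f(n)\ge T$ occurs about as often as $2^{\omega(n)}\ge T\log x$.

\begin{thm}\label{thm:tail}
Fix $A_0>0$ and $\kappa\in\{1,2\}$. For $1\le T\le(\log x)^{A_0}$, let $K(T)$ be the least integer with $2^{K(T)}\ge T\log x$, and put $\lambda:=\log(T\log x)/(\ell\log2)$. Then, uniformly in $T$,
\[N_\kappa(x,T)\asymp Z_{K(T)}\asymp\frac{x}{(\log x)^{\lambda\log\lambda-\lambda+1}\sqrt{\log\log x}}.\]
\end{thm}
\begin{proof}
The second estimate is Stirling's formula, since $K(T)=\lambda\ell+O(1)$. Put $A:=2A_0+3$, so that $1.4\,\ell\le K(T)\le(A-1)\ell$. Fix $j\ge2$ with $2^j>A+1$. For any $K$, write $\Delta_K:=2^K/\log x$. In this notation the bound in Proposition \ref{prop:upper} is $\Delta_K^jZ_K$, and the bound in Proposition \ref{prop:lower} is $\Delta_KZ_K$.

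For the upper bound take $K=K(T)$, so that $\Delta_K\asymp T$. The integers with $\omega(n)>K$ number $O(Z_K)$ by \eqref{eq:HR}. If $T\ge j$, then $f(n)\ge T$ implies $\binom{f(n)}{j}\ge(T/j)^j$. So by Proposition \ref{prop:upper}, the integers with $\omega(n)\le K$ and $f(n)\ge T$ number
\[\ll T^{-j}\Delta_K^jZ_K\ll Z_K.\]
If $T<j$, then $K=\ell/\log2+O(1)\le3\ell/2$. The first-moment case of Proposition \ref{prop:upper} then bounds the same count by $O(\Delta_KZ_K)=O(Z_K)$.

For the lower bound take $K=K(T)+h$, where $h\in\N$ is a constant to be chosen, and let
\[\mathcal S:=\{n\le x\colon K\le\omega(n)\le K+C_A\}.\]
By \eqref{eq:HR} and Proposition \ref{prop:lower}, there are constants $c_1,C_1>0$, depending only on $A$, such that
\[\#\mathcal S\le C_1Z_K\qquad\text{and}\qquad\sum_{n\in\mathcal S}f(n)\ge c_1\Delta_KZ_K.\]
Choose $h$ with $2^hc_1\ge2C_1$. Since $\Delta_K\ge2^hT$, the $n\in\mathcal S$ with $f(n)<T$ contribute at most $C_1TZ_K\le\frac12c_1\Delta_KZ_K$ to the last sum. Thus
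\[\sum_{\substack{n\in\mathcal S\\f(n)\ge T}}f(n)\gg\Delta_KZ_K.\]
On the other hand, $f(n)^j\ll1+\binom{f(n)}j$. Proposition \ref{prop:upper}, applied with $K+C_A\le(A+1)\ell$ in place of $K$, gives
\[\sum_{n\in\mathcal S}f(n)^j\ll Z_K+\Delta_K^jZ_K\ll\Delta_K^jZ_K.\]
By H\"older's inequality,
\[N_\kappa(x,T)^{j-1}\gg\frac{(\Delta_KZ_K)^j}{\Delta_K^jZ_K}=Z_K^{j-1}.\]
Since $Z_K\asymp Z_{K(T)}$, the proof is complete.
\end{proof}

For bounded $T$ we have $\lambda=1/\log2+O(1/\ell)$, and so $\lambda\log\lambda-\lambda+1=\eta+O(1/\ell)$. The odd and the even $n\le x$ with $t(n)\ge T$ are counted by $N_2(x,T)$ and $N_1(x/2,T)$, respectively. This proves the conjecture of Chow and Pomerance in the following form.

\begin{cor}\label{cor:legs}
We have
\[\mathcal A(x)\asymp\mathcal B(x)\asymp\frac{x}{(\log x)^\eta\sqrt{\log\log x}}.\]
For each fixed $T\ge1$, the same estimates hold for the odd and for the even $n\le x$ with $t(n)\ge T$.
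\end{cor}

The uniformity in Theorem \ref{thm:tail} determines the moments as well. Put
\[s_0:=-\frac{\log\log2}{\log2}=0.52876\ldots,\]
and note that $2^{s_0}=1/\log2$ and $2^{s_0}-s_0-1=-\eta$.

\begin{cor}\label{cor:moments}
For each fixed real $s>0$, we have
\[\frac1x\sum_{n\le x}f_\kappa(n)^s\asymp\begin{cases}(\log x)^{-\eta}(\log\log x)^{-1/2}&\text{if }s<s_0,\\(\log x)^{2^s-s-1}&\text{if }s\ge s_0.\end{cases}\]
The same holds with $t$ in place of $f_\kappa$.
\end{cor}
\begin{proof}
The sum of $f(n)^s$ has the same order as $\sum_{h\ge0}2^{hs}N_\kappa(x,2^h)$. Take $A_0:=2^{s+1}+1$. Since
\[N_\kappa(x,2^h)\le2^{-h(s+1)}\sum_{n\le x}\tau(n)^{s+1}\ll2^{-h(s+1)}x(\log x)^{2^{s+1}},\]
the terms with $2^h>(\log x)^{A_0}$ contribute $O(x/\log x)$, which is negligible. As $K(2^h)=K(1)+h$, Theorem \ref{thm:tail} shows that the other terms have a sum of order
\[\frac{x}{(\log x)^{s+1}}\sum_{K(1)\le K\le K(1)+A_0\ell/\log2}\frac{(2^s\ell)^K}{K!}.\]
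Here $\ell/\log2\le K(1)<\ell/\log2+1$. If $s<s_0$, the terms decrease geometrically, and the expression has the order of its first term, namely $Z_{K(1)}$. If $s\ge s_0$, the range of summation contains the integers in $[2^s\ell+1,2^s\ell+\sqrt\ell\,]$. These contribute $\gg\exp(2^s\ell)$ to the sum over $K$, while the complete exponential series equals $\exp(2^s\ell)$. The assertion about $t$ follows from its expression in terms of $f_1$ and $f_2$.
\end{proof}

We finish with the maximal order. The argument is that of Prachar \cite{Pra} and of Adleman, Pomerance and Rumely \cite{APR} for shifted-prime divisors, with a bounded number of exceptional moduli removed as in \cite{AGP}.

\begin{thm}\label{thm:max}
We have
\[\max_{n\le x}\,\log\left(1+f_\kappa(n)\right)\asymp\frac{\log x}{\log\log x}.\]
\end{thm}
\begin{proof}
The upper bound follows from $f\le\tau$ and Wigert's bound for the divisor function. For the lower bound, take $M=1$ in Lemma \ref{lem:explicit}. By \eqref{eq:density}, there is a constant $C$ such that the zeros with $\beta\le1-C/\log x$ contribute at most $\frac14g(d)X$ to the bound for $|E_1(d)|$, for every $d$. By (i), the sets $\mathcal Z_q$ contain only $O(1)$ other zeros in total. By Lemma \ref{lem:zeros}, none of these has $q=1$.

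For each such zero, choose one prime factor of its modulus $q$. Let $d$ be the product of the odd primes up to $\delta\log x$ that have not been chosen. Then $d\le x^{2\delta}$ and $\omega(d)\gg\log x/\ell$, and no divisor of $d$ is the modulus of one of these zeros. Since $g(d)\ge1/d$, the term $x^{2/3}$ in Lemma \ref{lem:explicit} is negligible, and $|E_1(d)|\le\frac12g(d)X$. Hence
\[\sum_{\substack{n\le x\\d\mid n}}f(n)\gg\frac{g(d)x}{\log x}.\]
There are at most $x/d$ terms in this sum, and $pg(p)\ge3/2$ for every odd prime $p$. So some $n\le x$ satisfies $f(n)\gg(3/2)^{\omega(d)}/\log x$.
\end{proof}

\section{Concluding remarks}\label{S:CR}
Corollary \ref{cor:legs} shows that legs are more numerous than the entries of the multiplication table, by a factor of order $\log\log x$. In the table, an integer at the critical value of $\omega(n)$ usually fails to appear because its divisors cluster \cite{Ford}. No comparable loss occurs here. Proposition \ref{prop:upper} shows that, on average, different splittings of $n$ give primes no more often than independent events would, up to a constant factor.

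We have not obtained asymptotic formulas for $\mathcal A(x)$ and $\mathcal B(x)$. Heuristically, $t(n)$ should follow a Poisson law whose mean is about $2^{\omega(n)}/\log n$, multiplied by local factors. Since $\omega(n)$ is an integer, this suggests that the ratio of the two sides of \eqref{eq:main} behaves like a periodic function of $\log\log x/\log2$. A proof along these lines would seem to require asymptotics for the simultaneous prime values of $a^2b^2+c^2d^2$ and $a^2c^2+b^2d^2$, and of longer systems of the same kind. For these systems our method gives only upper bounds.

\end{document}
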